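\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\Delta t}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Open quantum spin chains at nearly linear cost]{Real-Time Simulation of Open Quantum Spin Chains at a Cost Subpolynomial in the Inverse Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a chain of $K$ spins, each coupled to its own harmonic bath, and compute its reduced density matrix at time $t\geqslant1$ with a guaranteed trace-norm error $\varepsilon$. With $\ell=\log(2K/\varepsilon)$, our deterministic algorithm takes $K\exp\mathcal{O}(t+t^{1/3}\ell^{2/3})$ operations. At a fixed time this is nearly linear in $K$ and smaller than every power of $1/\varepsilon$. The modular inchworm method, by comparison, costs a power of $1/\varepsilon$ that grows with its two truncation orders. Our result holds at any temperature and coupling strength and allows driving. For driven chains, the exponent $2/3$ is optimal under the counting exponential time hypothesis. We also prove that, for arbitrary independent baths, the reduced density matrix has a matrix product approximation of bond dimension $\exp\mathcal{O}(t+\sqrt{\ell})$.
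\end{abstract}

\maketitle

\section{Introduction}

A harmonic environment can be eliminated exactly from the dynamics of a quantum system, at the price of an influence functional that couples all pairs of times \cite{FV}. Iterative path integrals \cite{MM} store the resulting memory on a time grid. The inchworm method \cite{CCR,CLY} instead resums a diagrammatic series in the system-bath coupling. For a chain of spins, one must in addition avoid a state space of exponential size.

Wang and Cai \cite{WC} treated both difficulties by combining the inchworm method with Makri's modular path integral \cite{Makri}. Their second-order scheme is linear in the number $K$ of spins and costs $\mathcal{O}(L^{\bar M+\bar N+2})$ for $L$ time steps. Here $\bar M$ and $\bar N$ truncate the expansions in the spin-bath and spin-spin couplings. A tolerance $\varepsilon$ generally requires $L\propto\varepsilon^{-1/2}$, so the cost is $\varepsilon^{-(\bar M+\bar N+2)/2}$, which is $\varepsilon^{-9/2}$ for the orders used in their long-chain tests. Moreover, both orders must grow as $\varepsilon\to0$. The method has since been extended to off-diagonal couplings \cite{SWC}, and the inchworm integrals have been accelerated by tensor trains \cite{WSYC}. Chains of process tensors are an alternative \cite{Fux}. In these methods the truncation parameters are chosen by numerical convergence tests.

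Rigorous classical cost estimates are available in two neighboring settings. The first is a single spin. For a zero-temperature Ohmic bath, Vilkoviskiy and Abanin \cite{VA} gave a bond dimension of order $t^4/\varepsilon^2$. Smooth baths have short exponential decompositions \cite{Huang}, and Trowbridge \cite[Theorem 9]{Trow} obtained the running time $\exp\mathcal{O}(\log^3(t/\varepsilon))$ for such baths at fixed temperature.

The second setting is a chain with finite-dimensional sites and no baths. Improving on Osborne \cite{Osb}, Kuwahara, Alhambra and Anshu \cite{KAA} reached the bond dimension $\exp\widetilde{\mathcal{O}}(t+\sqrt{t\log(K/\varepsilon)})$. Kim et al.\ \cite{Kim} certified the time-dependent density matrix renormalization group with bond dimension $\e^{\mathcal{O}(t)}K^5/\varepsilon^4$. Optimal low-rank compression of dynamics is the subject of the recent preprint \cite{Mackay}. We have not compared our estimates with that work in detail, and we claim no priority for the bath-free cases of our results. Bounds for finite-dimensional sites do not carry over directly to open chains, because the dimension and the norm of a truncated bath grow with $t$ and $1/\varepsilon$.

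Here we give an algorithm for the open chain whose error is fully controlled and whose cost at fixed time is $K(K/\varepsilon)^{o(1)}$. We know of no earlier bound of this kind for chains with non-Markovian baths. The main observation concerns the diagrams of \cite{WC}. If their series is left untruncated, each spin acts as a Hilbert--Schmidt operator between its two bonds, and a product of $r$ such operators has singular values $\mathcal{O}(j^{-r/2})$.

Section \ref{sec_model} states the model and the results. Section \ref{sec_diagram} develops the observation above, and Section \ref{sec_spin} constructs a finite basis for each spin and its bath. Short chains are propagated in Section \ref{sec_step} and assembled into a long chain in Section \ref{sec_assembly}. Section \ref{sec_cost} gives upper and lower bounds on the cost, and Section \ref{sec_conclusion} lists what remains open.

\section{Spin Chain with Spin-Bath Coupling}
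\label{sec_model}

Each spin has $d\geqslant2$ levels, and the Hamiltonian is
\[
H=\sum_{k=1}^K H_0^{(k)}+\sum_{k=1}^{K-1}V^{(k,k+1)},\qquad
H_0^{(k)}=H_s^{(k)}+H_b^{(k)}+W_s^{(k)}\otimes W_b^{(k)}.
\]
Omitting the index $k$, each bath has $H_b=\frac12\sum_j(\hat p_j^2+\omega_j^2\hat q_j^2)$ and $W_b=\sum_jc_j\hat q_j$, with at most $N_b$ oscillators. Continuous baths are covered in Remark \ref{rem_cont}. The Hermitian spin operators $H_s^{(k)}$, $W_s^{(k)}$, $V^{(k,k+1)}$ may be piecewise constant in time, with $N_c$ pieces. The model of \cite{WC} has $d=2$, $N_c=1$ and Ising couplings.

Initially the spins are in a pure product state and each bath is in its own thermal state. We write $\rho_s(t)$ for the reduced density matrix of the spins. By Wick's theorem, it depends on a bath only through the correlation function
\[
B(\tau)=\int\e^{-\ii\omega\tau}\dd\mu(\omega),\qquad
\mu=\sum_j\frac{c_j^2}{2\omega_j}\big[(1+\bar n_j)\delta_{\omega_j}+\bar n_j\delta_{-\omega_j}\big],\qquad
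\bar n_j=\frac1{\e^{\beta\omega_j}-1}.
\]
We choose the unit of time so that, for every $k$,
\begin{equation}\label{A}
\|H_s^{(k)}\|,\ \|W_s^{(k)}\|,\ \|V^{(k,k+1)}\|\leqslant1,\qquad \int\e^{2|\omega|}\dd\mu^{(k)}\leqslant1 .
\end{equation}
This is a normalization, and it does not require weak coupling. For the discretized Ohmic baths of \cite{WC}, the unit can be chosen independently of $K$ and $N_b$.

Each bond is decomposed as
\[
V^{(k,k+1)}=\sum_\alpha\kappa_\alpha X_\alpha\otimes Y_\alpha,\qquad
\|X_\alpha\|,\|Y_\alpha\|\leqslant1,\quad\kappa_\alpha\geqslant0,\quad\sum_\alpha\kappa_\alpha\leqslant\kappa,
\]
with time-independent $\kappa_\alpha$. Taking matrix units for the $X_\alpha$ shows that we may assume $\kappa\leqslant d^2$. Throughout,
\[
T=\lceil t\rceil\geqslant1,\qquad 0<\varepsilon<1,\qquad \ell=\log(2K/\varepsilon),
\]
and implied constants depend only on $d$. We count exact arithmetic operations and evaluations of elementary functions, and charge $\mathcal{O}(n^3)$ for the singular value decomposition of an $n\times n$ matrix. MPS and MPO stand for matrix product state and matrix product operator.

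\begin{theorem}\label{thm_main}
Under \eqref{A}, a deterministic algorithm returns a density matrix $\tilde\rho_s$ in MPO form with $\|\tilde\rho_s-\rho_s(t)\|_1\leqslant\varepsilon$, using
\[
\mathcal{O}(KN_b^3)+K\,N_c^{\mathcal{O}(1)}\exp\mathcal{O}\big(T+T^{1/3}\ell^{2/3}\big)
\]
operations. The same cost gives the expectation of any product observable of norm at most one to within $\varepsilon$. For an observable on $w$ consecutive spins, $K$ may be replaced by $\mathcal{O}(w+T+\log(1/\varepsilon))$.
\end{theorem}

By Young's inequality, the exponential factor is at most $\e^{\mathcal{O}(T/a^2)}(K/\varepsilon)^a$ for every $0<a\leqslant1$. In particular, a fixed accuracy is reached in time $K^{1+o(1)}$ for $t=o(\log K)$, and in polynomial time for $t=\mathcal{O}(\log K)$.

The next result needs no assumption on the baths.

\begin{theorem}\label{thm_mpo}
Let each spin have an arbitrary bath, Gaussian or not, and let each $H_0^{(k)}$ generate an arbitrary unitary propagator. Let the initial state be a product over $k$. Then $\rho_s(t)$ is within $\varepsilon$ in trace norm of an MPO of bond dimension at most
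\[
2d^{12}\exp\big(16\kappa t+4\sqrt{\ell\log d}\big).
\]
\end{theorem}

One might hope to compute this MPO at a cost polynomial in its size. The following theorem rules this out in general. The counting exponential time hypothesis (\#ETH) asserts that, for some $c>0$, no deterministic algorithm counts the solutions of $3$-CNF formulas with $n$ variables in time $\e^{cn}$.

\begin{theorem}\label{thm_hard}
Consider driven chains that satisfy \eqref{A}, with $d=4$, zero temperature and rational data. Suppose that a Turing machine computes single-spin expectations at $t=1$ to within $\e^{-\ell}$ in time
\[
\operatorname{poly}(\text{input length})\cdot\exp\big(o((\ell/\log\ell)^{2/3})\big).
\]
Then \#ETH is false.
\end{theorem}

\section{Diagrammatic Representation of the Reduced Dynamics}
\label{sec_diagram}

We purify the initial state of each spin-bath unit, so that the chain has a pure state $\psi(u)$ at time $u$. As in \cite{WC}, an occurrence of a bond operator in the Dyson series is called a cross. A \emph{configuration} $\xi$ on a bond is a finite list of crosses $(s_1,\alpha_1),\dots,(s_N,\alpha_N)$ with $0<s_1<\dots<s_N<u$. We give configurations the measure $\mathrm{d}\nu=\prod_i\kappa_{\alpha_i}\dd s_i$, summed over $N$ and the labels. Its total mass is at most $\e^{\kappa u}$. At the two ends of the chain there is only the empty configuration $\varnothing$, with mass one.

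For a segment $[a,b]$ of spins, define a vector $G^{[a,b]}(\xi,\xi')$ as follows. Evolve the segment and its baths under their own Hamiltonian up to time $u$. During the evolution, apply $Y_\alpha$ to spin $a$ at the crosses of $\xi$, and $-\ii X_\alpha$ to spin $b$ at the crosses of $\xi'$. Unitarity and the norm-convergent Dyson series in the single bond $(b,b+1)$ give
\begin{equation}\label{compose}
\|G^{[a,b]}(\xi,\xi')\|\leqslant1,\qquad
G^{[a,c]}(\xi,\xi'')=\int G^{[a,b]}(\xi,\xi')\otimes G^{[b+1,c]}(\xi',\xi'')\dd\nu(\xi').
\end{equation}
Also $\psi(u)=G^{[1,K]}(\varnothing,\varnothing)$. The second identity in \eqref{compose} is the modular recursion of \cite{Makri,WC} without truncation.

For a compact operator with singular values $\sigma_1\geqslant\sigma_2\geqslant\cdots$, put $\|A\|_p^p=\sum_j\sigma_j^p$. We use H\"older's inequality and the $p$-triangle inequality \cite{McC}:
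\begin{equation}\label{schatten}
\|A_1\cdots A_r\|_{2/r}\leqslant\prod_{i=1}^r\|A_i\|_2,\qquad
\Big\|\sum_iA_i\Big\|_p^p\leqslant\sum_i\|A_i\|_p^p\quad(0<p\leqslant1).
\end{equation}
We also use the implication
\begin{equation}\label{tail}
\sum_j\sigma_j^{2/r}\leqslant M\quad\Longrightarrow\quad\sum_{j>\chi}\sigma_j^2\leqslant M(M/\chi)^{r-1},
\end{equation}
which holds because $\sigma_j^{2/r}\leqslant M/\chi$ for $j>\chi$.

We apply \eqref{schatten} to $r$ consecutive spins. The idea of bounding the rank at one cut by means of several neighboring bonds comes from the area law of Arad, Kitaev, Landau and Vazirani \cite{AKLV}, where it is implemented by counting terms in a polynomial.

\begin{proof}[Proof of Theorem \ref{thm_mpo}]
Take $u=t$ and define
\[
\mathscr{G}^{[a,b]}\big((\xi,\bar\xi),(\xi',\bar\xi')\big)=\tr_{\mathrm{bath}}|G^{[a,b]}(\xi,\xi')\rangle\langle G^{[a,b]}(\bar\xi,\bar\xi')|.
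\]
These kernels have trace norm at most one at every point. They compose as in \eqref{compose} with respect to $\nu\otimes\nu$, whose mass is at most $m=\e^{2\kappa t}$.

Fix $r\geqslant2$. Append decoupled spins if necessary, to be traced out at the end, and divide the chain into at most $K$ blocks of $r$ spins. The kernel of a block has $d^{2r}$ matrix entries. Each entry, viewed as an integral operator, is a product of $r$ operators whose kernels are bounded by one. Each factor has Hilbert--Schmidt norm at most $m$, so the entry satisfies $\sum_j\sigma_j^{2/r}\leqslant m^2$.

Replace every entry by its best rank-$\chi$ approximation, and let $\mathscr{E}$ be the resulting change in the block kernel. By \eqref{tail}, the scalar kernel $\|\mathscr{E}(\cdot,\cdot)\|_1$ has $L^2$ norm at most $d^{2r}m(m^2/\chi)^{(r-1)/2}$. Each modified block is a sum of at most $d^{2r}\chi$ terms. Each term is the product of a function of the left bond, a function of the right bond and $r$ matrix units. Integrating over the bonds between blocks therefore gives an MPO of bond dimension at most $d^{2r}\chi$.

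Expand the error of this MPO according to the set of blocks carrying $\mathscr{E}$. If this set has $n\geqslant1$ elements, the other blocks form at most $n+1\leqslant2n$ runs. Each run composes to an exact kernel $\mathscr{G}$, whose pointwise trace norm has $L^2$ norm at most $m$, whatever the length of the run. By the Cauchy--Schwarz inequality, the term has trace norm at most $\eta^n$, where
\[
\eta=d^{2r}m^3(m^2/\chi)^{(r-1)/2}.
\]
The choice $\chi=\lceil m^8d^8\e^{2\ell/(r-1)}\rceil$ gives $\eta\leqslant\e^{-\ell}=\varepsilon/(2K)$. The total error is then at most $(1+\eta)^K-1\leqslant\varepsilon$. Taking $r=1+\lceil\sqrt{\ell/\log d}\,\rceil$ yields the stated bond dimension.
\end{proof}

\section{Finite Basis for Each Spin}
\label{sec_spin}

The algorithm propagates a purification of $\rho_s$, so it needs a small basis for each bath. We fix a spin and omit its index.

\subsection{Effective modes}
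Write $\mu=\sum_j|g_j|^2\delta_{\Omega_j}$ with distinct real $\Omega_j$ and nonzero $g_j$. There are at most $2N_b$ terms. Let $\Omega=\operatorname{diag}(\Omega_j)$ and $a(\phi)=\sum_j\bar\phi_ja_j$. We replace the bath by modes in the vacuum state with
\[
H_b=\sum_j\Omega_ja_j^\dagger a_j,\qquad W_b=a(g)+a(g)^\dagger.
\]
This standard replacement preserves $B$, and hence $\rho_s$ \cite{Tam}. From now on $\psi(u)$ refers to this purification. Condition \eqref{A} becomes $\|\e^{|\Omega|}g\|\leqslant1$.

Put $g_\tau=\e^{-\ii\Omega\tau}g$ and consider the positive definite matrix
\[
Q=\int_0^Tg_\tau g_\tau^\dagger\dd\tau,\qquad\tr Q\leqslant T.
\]
Let $\lambda_1\geqslant\lambda_2\geqslant\cdots$ be its eigenvalues and $\phi_j$ its orthonormal eigenvectors. These are the principal modes of the correlation kernel, which Chen and Cai \cite{CC} use for quantum simulation. They truncate each mode separately, whereas we truncate all modes jointly. For the occupation numbers $\bn=(n_1,n_2,\dots)$ of the modes $\phi_j$, define
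\[
x_j=\frac{\lambda_j}{1+\lambda_j},\qquad\gamma_{\bn}=\prod_jx_j^{n_j},\qquad
Z(\theta)=\sum_{\bn}\gamma_{\bn}^\theta=\prod_j\frac1{1-x_j^\theta}.
\]

\begin{lemma}\label{lem_Z}
For $0<\theta\leqslant1$, we have $\log Z(\theta)\leqslant4T/\theta$.
\end{lemma}

\begin{proof}
On each of the $T$ unit intervals, expand $g_\tau$ about the midpoint and keep $i$ Taylor terms. For $|y|\leqslant1/2$, the remainder of $\e^{-\ii\omega y}$ is at most $|\omega y|^i/i!\leqslant2^{-i}\e^{|\omega|}$. Thus every $g_\tau$ lies within $2^{-i}$ of a fixed subspace of dimension at most $iT$. It follows that $\sum_{j>iT}\lambda_j\leqslant T4^{-i}$, and so $x_j\leqslant\lambda_j\leqslant4^{-i}$ for $j>(i+1)T$.

The modes with $j>2T$ therefore contribute at most
\[
-T\sum_{i\geqslant1}\log(1-4^{-i\theta})\leqslant\frac{\pi^2T}{6\theta\log4}\leqslant\frac{2T}\theta
\]
to $\log Z(\theta)$. For $j\leqslant2T$, concavity gives $1-x_j^\theta\geqslant\theta(1-x_j)=\theta/(1+\lambda_j)$. These modes contribute at most $2T\log(1/\theta)+\tr Q\leqslant2T/\theta$.
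\end{proof}

\begin{lemma}\label{lem_weight}
Let $\Psi$ be obtained by evolving a segment that contains the given spin up to a time $u\leqslant T$, with finitely many spin operators of norm at most one inserted along the way. Then
\[
\sum_{\bn}\gamma_{\bn}^{-1}\|\langle\bn|\Psi\rangle\|^2\leqslant\e^T,
\]
where $\langle\bn|$ acts on the bath of the given spin.
\end{lemma}

\begin{proof}
The Dyson series in the bath couplings shows that all vectors below lie in the domain of every power of the number operator. Let $U$ be the propagator of the segment. From $[a(\phi),H]=a(\Omega\phi)+\langle\phi,g\rangle W_s$ we get the usual pull-through formula
\[
a(\phi)U(u,u')=U(u,u')\,a(\e^{\ii\Omega(u-u')}\phi)-\ii\int_{u'}^u\langle\phi,g_{u-s}\rangle\,U(u,s)W_s(s)U(s,u')\dd s .
\]
Annihilation operators commute with spin operators and annihilate the initial state. Hence
\[
a(\phi_{j_1})\cdots a(\phi_{j_N})\Psi=(-\ii)^N\int_{[0,u]^N}\prod_{i=1}^N\langle\phi_{j_i},g_{u-s_i}\rangle\,\Psi_{s_1,\dots,s_N}\dd s_1\cdots\dd s_N.
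\]
Here $\Psi_{s_1,\dots,s_N}$ has additional insertions of $W_s$ at the times $s_i$, so its norm is at most one. The functions $\tau\mapsto\lambda_j^{-1/2}\langle\phi_j,g_\tau\rangle$ are orthonormal on $[0,T]$. Bessel's inequality gives
\[
\sum_{j_1,\dots,j_N}\frac{\|a(\phi_{j_1})\cdots a(\phi_{j_N})\Psi\|^2}{\lambda_{j_1}\cdots\lambda_{j_N}}\leqslant T^N.
\]
Divide by $N!$ and sum over $N$. On the left, the coefficient of $\|\langle\bn|\Psi\rangle\|^2$ becomes $\prod_j\sum_i\binom{n_j}{i}\lambda_j^{-i}=\gamma_{\bn}^{-1}$.
\end{proof}

\subsection{Schmidt coefficients}
A \emph{cut} separates two neighboring spins, with each bath kept on the side of its spin.

\begin{lemma}\label{lem_schmidt}
For every integer $r\geqslant2$, every $u\leqslant T$ and every cut, the Schmidt coefficients of $\psi(u)$ satisfy
\[
\sum_j\sigma_j^{2/r}\leqslant M_r:=\exp\big((3\kappa+1)T+r\log d+4Tr^2\big).
\]
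\end{lemma}

\begin{proof}
Let the cut follow spin $k$, and put $m=\e^{\kappa T}$. Appending decoupled spins does not change the coefficients, so we may assume $k+r<K$. For a spin level $i$ and occupation numbers $\bn$, let $A_l^{i,\bn}$ be the integral operator with kernel $\langle i,\bn|G^{[l,l]}(\xi,\xi')\rangle$. Lemma \ref{lem_weight} gives
\[
\|A_l^{i,\bn}\|_2\leqslant m\,\e^{T/2}\gamma_{\bn}^{1/2}.
\]

Regard $\psi(u)$ as an operator across the cut, and expand it in the product basis of the units $k+1,\dots,k+r$. By \eqref{compose}, each component has the same nonzero singular values as
\[
\mathsf{L}\,A_{k+1}^{i_1,\bn_1}\cdots A_{k+r}^{i_r,\bn_r}\,\mathsf{R}.
\]
Here $\mathsf{L}$ and $\mathsf{R}$ have the kernels $G^{[1,k]}(\varnothing,\cdot)$ and $G^{[k+r+1,K]}(\cdot,\varnothing)$, so their norms are at most $m^{1/2}$. Both inequalities in \eqref{schatten}, with $p=2/r$, now yield
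\[
\sum_j\sigma_j^{2/r}\leqslant m^{2/r}\big(m\,\e^{T/2}\big)^2\prod_{l=k+1}^{k+r}d\,Z^{(l)}(1/r).
\]
Lemma \ref{lem_Z} completes the proof.
\end{proof}

For $q\geqslant T$, put
\begin{equation}\label{chi0}
\Phi(q)=T^{1/3}q^{2/3},\qquad r=1+\lceil(q/T)^{1/3}\rceil,\qquad\chi_0=\lceil M_r^2\,\e^{8q/(r-1)}\rceil .
\end{equation}
Then $\log\chi_0=\mathcal{O}(Tr^2+q/r)=\mathcal{O}(\Phi(q))$. By \eqref{tail}, at every cut $\psi(u)$ lies within $\e^{-4q}$ of a vector of Schmidt rank at most $\chi_0$.

\subsection{Truncation of the baths}
Given $E\geqslant T$, let $P_k$ project bath $k$ onto the states with $\gamma_{\bn}\geqslant\e^{-E}$. These include the vacuum. Put $P=\prod_kP_k$, and let $\hat\psi$ solve the Schr\"odinger equation for $\hat H=PHP$ with $\hat\psi(0)=\psi(0)$.

\begin{lemma}\label{lem_trunc}
Each $P_k$ has rank at most $\e^{5\sqrt{TE}}$. Moreover, for $u\leqslant T$,
\[
\|HP\|\leqslant h:=8KTE^2,\qquad\|\hat\psi(u)-\psi(u)\|\leqslant(1+Th)\sqrt K\,\e^{(T-E)/2}.
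\]
\end{lemma}

\begin{proof}
The rank is at most $\e^{\theta E}Z(\theta)$, and we take $\theta=\sqrt{T/E}$.

Since $x_j\leqslant T/(1+T)\leqslant\e^{-1/(2T)}$, a retained state has at most $2TE$ quanta. Thus $\|W_bP_k\|\leqslant2\sqrt{2TE+1}$. These quanta occupy only modes with $\lambda_j\geqslant\e^{-E}$. The projector $\Pi$ onto those modes satisfies $\Pi\leqslant\e^EQ$. For a unit vector $\phi$ in its range, Jensen's inequality for the convex function $y\mapsto\cosh(2\sqrt y)$ gives
\[
\cosh(2\|\Omega\phi\|)\leqslant\|\e^{|\Omega|}\phi\|^2\leqslant\e^E\tr\big(\e^{|\Omega|}Q\e^{|\Omega|}\big)\leqslant T\e^E.
\]
Hence $\|\Omega\Pi\|\leqslant E$ and $\|H_bP_k\|\leqslant2TE^2$. Adding all terms gives $\|HP\|\leqslant K(2+2TE^2+2\sqrt{2TE+1})\leqslant h$.

Lemma \ref{lem_weight} implies $\|(1-P)\psi(u)\|^2\leqslant K\e^{T-E}$. The last claim follows from Duhamel's formula for $\ii\partial_uP\psi=\hat HP\psi+PH(1-P)\psi$.
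\end{proof}

\section{Time Stepping for a Short Chain}
\label{sec_step}

We store the state as an MPS whose sites are the spins with their truncated baths. The ranks are reduced by soft thresholding. Its use for tensors, and the argument of Lemma \ref{lem_soft}, go back to Bachmayr and Schneider \cite{BS}. It is applied to Schr\"odinger equations in \cite{BDS,BJSV}, with ranks measured against those of best approximations. Lemma \ref{lem_schmidt} provides the a priori bound on those ranks that we need.

Fix an integer $\chi$ and $\delta>0$. Call a vector \emph{compressible} if, at every cut, it lies within $\delta$ of a vector of Schmidt rank at most $\chi$. Let $\cS_k$ replace each Schmidt coefficient $\sigma$ at cut $k$ by $\max(\sigma-\delta/\sqrt\chi,0)$. Put $\cS=\cS_{K-1}\circ\cdots\circ\cS_1$. For an MPS, this is one sweep of singular value decompositions.

\begin{lemma}\label{lem_soft}
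If $y$ is compressible and $\|z-y\|\leqslant D$, then $\|\cS z-y\|\leqslant D+2K\delta$, and all Schmidt ranks of $\cS z$ are at most $\chi[1+(1+D/\delta)^2]$.
\end{lemma}

\begin{proof}
The map $\cS_k$ is the proximal map of a multiple of the nuclear norm, so it is nonexpansive. Also
\[
\|\cS_ky-y\|^2=\sum_j\min(\sigma_j^2,\delta^2/\chi)\leqslant2\delta^2.
\]
Therefore $\|\cS z-y\|\leqslant D+\sum_k\|\cS_ky-y\|\leqslant D+2K\delta$.

On any given vector, $\cS_k$ acts as a contraction on the left part of the chain, and equally as a contraction on the right part. It therefore increases no Schmidt coefficient at any cut. At cut $k$, the vector $z$ has $\sum_{j>\chi}\sigma_j^2\leqslant(D+\delta)^2$. So at most $\chi+\chi(1+D/\delta)^2$ of its coefficients exceed the threshold.
\end{proof}

\begin{lemma}\label{lem_interp}
Every coefficient of a polynomial $p$ of degree at most $q$ equals $\sum_{i=0}^qw_i\,p(i/q)$, for rational weights that do not depend on $p$ and satisfy $\sum_i|w_i|\leqslant11^q$.
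\end{lemma}

\begin{proof}
The coefficients of the Lagrange polynomial $\prod_{i'\neq i}(qx-i')/(i-i')$ have absolute sum at most $(2q)^q/(i!\,(q-i)!)$. Summing over $i$ gives $(4q)^q/q!\leqslant(4\e)^q$.
\end{proof}

For a target accuracy $0<\zeta<1$ and a sufficiently large absolute constant $c$, we choose an integer $q$ and set
\begin{equation}\label{param}
q\geqslant c\big(T+\log(2KN_c/\zeta)\big),\qquad E=10q,\qquad\delta=\e^{-q},\qquad\chi=(q+1)\chi_0.
\end{equation}
Divide $[0,t]$ into $n\leqslant T^2h^2+N_c$ steps of length $\dt\leqslant1/(Th^2)$, on each of which $H$ is constant. Start from $\varphi=\psi(0)$. With $A=-\ii\dt\hat H$, one step $\varphi\mapsto\varphi^+$ is
\begin{equation}\label{scheme}
z_0=\varphi,\qquad z_1=A\varphi,\qquad z_j=\cS(Az_{j-1}/j)\quad(2\leqslant j\leqslant q),\qquad\varphi^+=\cS\Big(\sum_{j=0}^qz_j\Big).
\end{equation}
The term $z_1$ is left unthresholded, so that errors are amplified only at second order in $\|A\|$.

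\begin{proposition}\label{prop_short}
The scheme \eqref{scheme} returns an MPS within $\zeta$ of $\psi(t)$. Once the matrices $Q$ have been diagonalized, it takes $(KN_c)^{\mathcal{O}(1)}\e^{\mathcal{O}(\Phi(q))}$ operations.
\end{proposition}

\begin{proof}
\emph{Compressibility.} For large $c$, Lemma \ref{lem_trunc} gives $\|\hat\psi(u)-\psi(u)\|\leqslant\e^{-4q}$. The projector $P$ does not increase Schmidt ranks. So at every cut, $\hat\psi(u)$ is within $2\e^{-4q}$ of a vector of rank at most $\chi_0$ in the truncated space. In particular it is compressible.

Consider a step starting at time $u$. Put $a=\|A\|\leqslant1/8$ and $y_j=A^j\hat\psi(u)/j!$. For $0\leqslant x\leqslant1$, the polynomial $\sum_{j\leqslant q}y_jx^j$ differs from $\hat\psi(u+x\dt)$ by at most $1/(q+1)!\leqslant\e^{-4q}$. By Lemma \ref{lem_interp}, each $y_j$ lies within $3\cdot11^q\e^{-4q}\leqslant\delta$ of a combination of $q+1$ vectors of rank at most $\chi_0$. Hence each $y_j$ is compressible.

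\emph{Error.} Let $D=\|\varphi-\hat\psi(u)\|$ and $D_j=\|z_j-y_j\|$. Then $D_1\leqslant aD$, and Lemma \ref{lem_soft} gives $D_j\leqslant(a/j)D_{j-1}+2K\delta$ for $j\geqslant2$. By induction, $D_j\leqslant a^jD/j!+4K\delta$. Since $A$ is anti-Hermitian, $\|1+A\|\leqslant1+a^2/2$. Therefore
\[
\Big\|\sum_jz_j-\hat\psi(u+\dt)\Big\|\leqslant(1+2a^2)D+4K(q-1)\delta+\delta.
\]
After the last thresholding, the error is at most $(1+2a^2)D+4Kq\delta$. The sum of $a^2$ over all steps is at most $th^2\max\dt\leqslant1$. So the error never exceeds $4\e^2Kqn\delta\leqslant30Kqn\delta$. As $Kqn=\mathcal{O}(K^3N_cq^9)$, we have $30Kqn\delta+\e^{-4q}\leqslant\zeta$ for large $c$.

\emph{Cost.} The same estimates show that every argument of $\cS$ lies within $30Kqn\delta$ of a compressible vector. By Lemma \ref{lem_soft}, every output of $\cS$ has ranks $\mathcal{O}(\chi(Kqn)^2)$. The operator $\hat H$ is an MPO of bond dimension at most $d^2+2$, and the site dimension is at most $d\,\e^{5\sqrt{10Tq}}$. We perform $\mathcal{O}(nq)$ products, sums and sweeps, each at a cost polynomial in these quantities and in $K$. Finally, $\log\chi$, $\sqrt{Tq}$ and $\log q$ are all $\mathcal{O}(\Phi(q))$.
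\end{proof}

\section{Assembly of the Full Chain}
\label{sec_assembly}

Proposition \ref{prop_short} is polynomial in $K$. To obtain a nearly linear cost, we apply it only to short overlapping segments. The block decomposition below follows \cite{Osb,HHKL}, and joining the pieces by inverse Schmidt coefficients is familiar from parallel DMRG \cite{SW}. We first recall a Lieb--Robinson bound \cite{LR} in a form that allows unbounded on-site terms.

\begin{lemma}\label{lem_LR}
Let $Y$ act on a segment $I$, with $\|Y\|\leqslant1$. Enlarge $I$ by $j-1$ spins on one fixed side, and let $Y_j$ be the result of evolving $Y$ under the Hamiltonian of the enlarged segment, forward or backward, for a time $u\leqslant T$. Then $\|Y_{j'}-Y_j\|\leqslant(2u)^j/j!$ for $j'>j\geqslant1$.
\end{lemma}

\begin{proof}
In the interaction picture with respect to the $H_0^{(k)}$, all generators are bounded. Put $Y_0=0$, and let $V$ be the bond that leaves the $j$th enlarged segment on the chosen side. It commutes with $Y_{j-1}$. Duhamel's formula gives
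\[
\|Y_{j'}-Y_j\|(u)\leqslant\int_0^u\|[V,Y_j]\|\dd s\leqslant2\int_0^u\|Y_j-Y_{j-1}\|\dd s .
\]
The claim follows by induction, starting from $\|Y_1-Y_0\|\leqslant1$.
\end{proof}

Suppose that a bond splits a segment $I$ into parts $I_-$ and $I_+$, each with at least $b$ spins. Write $U_I$ for the propagator of $I$, and put $U_0=U_{I_-}\otimes U_{I_+}$. The unitary $U_I(t,0)U_0(t,0)^\dagger$ is the time-ordered exponential of $U_0(t,s)V(s)U_0(t,s)^\dagger$, $0\leqslant s\leqslant t$, where $V$ is the operator on the bond. In this generator, restrict $U_0$ to the $b$ nearest spins on each side. The result is a unitary $\cW$ on $2b$ units that does not depend on $I$. Applying Lemma \ref{lem_LR} to each $X_\alpha$ and $Y_\alpha$ gives
\begin{equation}\label{split}
\|U_I(t,0)-\cW\,U_0(t,0)\|\leqslant2\kappa T(2T)^b/b!\leqslant\zeta
\end{equation}
for a suitable $b=\mathcal{O}(T+\log(1/\zeta))$.

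Append decoupled spins as needed, and divide the chain into $n_B\leqslant K$ blocks of $2b$ spins. Let $\psi_j$ be the state at time $t$ of block $j$ evolved in isolation. Define $\psi_{j,j+1}$ in the same way for the union of two neighboring blocks. Let $\cW_j$ be the unitary in \eqref{split} for the bond between these blocks. It acts on the right half of block $j$ and the left half of block $j+1$, so different $\cW_j$ have disjoint supports. Repeated use of \eqref{split} gives
\begin{equation}\label{blocks}
\Big\|\psi(t)-\Big(\bigotimes_j\cW_j\Big)\bigotimes_j\psi_j\Big\|\leqslant K\zeta,\qquad
\|\psi_{j,j+1}-\cW_j(\psi_j\otimes\psi_{j+1})\|\leqslant\zeta .
\end{equation}

The algorithm never forms $\cW_j$. With $M_2$ from Lemma \ref{lem_schmidt}, it sets
\begin{equation}\label{tol}
\varepsilon_1=\frac{\varepsilon}{40K},\qquad\vartheta=\frac{\varepsilon_1^2}{M_2},\qquad\zeta=\varepsilon_1\vartheta^2,
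\end{equation}
and performs the following steps.
\begin{enumerate}
\item Use Proposition \ref{prop_short} to compute MPSs $\varphi_j$ and $\varphi_{j,j+1}$ within $\zeta$ of $\psi_j$ and $\psi_{j,j+1}$. All runs use the same $q$, and hence the same local bases.
\item Compute the Schmidt decomposition $\varphi_j=\sum_a\sigma_{ja}\,l_{ja}\otimes r_{ja}$ at the middle of each block. Let $\varphi_j'$ be the part with $\sigma_{ja}>\vartheta$.
\item On the span of the retained vectors, define
\begin{equation}\label{glue}
\widetilde\cW_j(r_{ja}\otimes l_{j+1,a'})=\frac{\big(\langle l_{ja}|\otimes\mathrm{Id}\otimes\langle r_{j+1,a'}|\big)\varphi_{j,j+1}}{\sigma_{ja}\,\sigma_{j+1,a'}}.
\end{equation}
\item Form $\tilde\psi=(\bigotimes_j\widetilde\cW_j)\bigotimes_j\varphi_j'$. Normalize it, and trace out the baths and the appended spins to obtain $\tilde\rho_s$.
\end{enumerate}
The right-hand side of \eqref{glue} consists of the middle $2b$ tensors of $\varphi_{j,j+1}$ with two boundary matrices. Thus $\tilde\psi$ is an MPS, obtained by concatenating tensors that have already been computed.

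\begin{proposition}\label{prop_error}
The output satisfies $\|\tilde\rho_s-\rho_s(t)\|_1\leqslant\varepsilon$.
\end{proposition}

\begin{proof}
Lemma \ref{lem_schmidt} with $r=2$ gives $\sum_a\min(\sigma_a,\vartheta)^2\leqslant\vartheta M_2=\varepsilon_1^2$ for the Schmidt coefficients of $\psi_j$. By Mirsky's inequality, those of $\varphi_j$ differ from them by at most $\zeta$ in the Euclidean norm. Hence $\|\varphi_j'-\psi_j\|\leqslant\varepsilon_1+2\zeta\leqslant3\varepsilon_1$.

If $\varphi_{j,j+1}$ were replaced by $\cW_j(\varphi_j\otimes\varphi_{j+1})$, formula \eqref{glue} would reproduce $\cW_j$ exactly. By \eqref{blocks}, these two vectors differ by at most $4\zeta+\zeta^2\leqslant5\zeta$. So on the retained span,
\[
\|\widetilde\cW_j-\cW_j\|\leqslant\|\widetilde\cW_j-\cW_j\|_2\leqslant5\zeta/\vartheta^2=5\varepsilon_1.
\]
Expanding the tensor products and using \eqref{blocks} once more, we find
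\[
\|\tilde\psi-\psi(t)\|\leqslant K\zeta+(1+5\varepsilon_1)^K(1+3\varepsilon_1)^K-1\leqslant\frac{\varepsilon}{40}+\e^{\varepsilon/5}-1\leqslant\frac\varepsilon2 .
\]
The projectors onto $\tilde\psi$ and $\psi(t)$ differ in trace norm by at most $2\|\tilde\psi-\psi(t)\|$. A partial trace does not increase this distance.
\end{proof}

\section{Estimation of the Computational Cost}
\label{sec_cost}

\subsection{Cost of the algorithm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The accuracy is given by Proposition \ref{prop_error}. The entries of each matrix $Q$ are elementary integrals. Diagonalizing $Q$ and expressing $\Omega$ and $g$ in its eigenbasis takes $\mathcal{O}(N_b^3)$ operations per bath.

By \eqref{tol}, $\log(1/\zeta)=\mathcal{O}(T+\ell)$, and so $b=\mathcal{O}(T+\ell)$. Step 1 uses Proposition \ref{prop_short} fewer than $2K$ times, on chains of at most $4b$ spins. We may take $q=\mathcal{O}(T+\ell+\log N_c)$ in \eqref{param}. Young's inequality then gives
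\[
\Phi(q)=\mathcal{O}\big(T+T^{1/3}\ell^{2/3}+\log N_c\big).
\]
Powers of $b$ are absorbed in $\e^{\mathcal{O}(\Phi(q))}$. Steps 2--4 and the evaluation of a product observable consist of $\mathcal{O}(Kb)$ matrix operations in dimensions $\e^{\mathcal{O}(\Phi(q))}$. This proves the stated cost.

For an observable on $w$ consecutive spins, apply Lemma \ref{lem_LR} on each side. Discarding all spins beyond a distance $\mathcal{O}(T+\log(1/\varepsilon))$ changes its expectation by at most $\varepsilon/2$. We run the algorithm on the remaining chain with tolerance $\varepsilon/2$.
\end{proof}

\begin{remark}\label{rem_cont}
The algorithm uses a bath only through $\mu$, so continuous spectral densities satisfying \eqref{A} can be treated by quadrature. For two families of baths,
\[
\|\rho_s(t)-\rho_s'(t)\|_1\leqslant2t^2\sum_k\sup_{|\tau|\leqslant t}|B^{(k)}(\tau)-B'^{(k)}(\tau)|;
\]
compare \cite{Masch}. To see this, differentiate the absolutely convergent Wick series along the straight line between the measures. The derivative singles out one pair of times on a contour of length $2t$. The other pairs sum to a physical evolution with two insertions of $W_s$, whose trace norm is at most one.

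Now restrict $\mu$ to $[-\Lambda,\Lambda]$ and replace it by its $N$-point Gauss rule. This changes $B$ by at most $\e^{-2\Lambda}+2(\Lambda T)^{2N}/(2N)!$. Hence $\Lambda=\mathcal{O}(\ell+\log T)$ and $N=\mathcal{O}(\Lambda T)$ suffice. The Gauss rule does not increase $\int\cosh(2\omega)\dd\mu$, because the even derivatives of $\cosh$ are positive. So \eqref{A} is restored by halving the unit of time. Given these rules, Theorem \ref{thm_main} holds without the term $KN_b^3$. This includes Ohmic densities with an exponential cutoff at any temperature.
\end{remark}

\begin{remark}
Without baths, the term $4Tr^2$ is absent from Lemma \ref{lem_schmidt} and the site dimension is $d$. Choosing $r=1+\lceil\sqrt q\,\rceil$ in \eqref{chi0} then gives the cost $KN_c^{\mathcal{O}(1)}\exp\mathcal{O}(T+\sqrt\ell)$. By Theorem \ref{thm_hard}, harmonic baths therefore change the exponent of $\ell$ for driven chains from at most $1/2$ to $2/3$, assuming \#ETH.
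\end{remark}

\subsection{Lower bound on the cost}
We use the following result of Dell et al.\ \cite{Dell}: under \#ETH, the permanent of an $n\times n$ matrix with entries in $\{-1,0,1\}$ cannot be computed in time $\e^{o(n)}$. The reduction below stores $r^2$ variables in $r$ baths and accesses each of them with $\mathcal{O}(r)$ control pulses.

\begin{proof}[Proof of Theorem \ref{thm_hard}]
Let $\mathsf{M}$ be such a matrix. After appending an identity block, we may assume $n=r^2$ with $r\geqslant2$. Take $K=r$ spins with levels $0,1,2,3$. Each bath has the frequencies $\omega_j=j/r$, $1\leqslant j\leqslant r$, and
\[
W_b^{(k)}=\frac1{3r}\sum_j(a_{kj}+a_{kj}^\dagger).
\]
The numbers $\omega_j$ and $c_j^2$ are rational, and the bath condition in \eqref{A} holds. We work in the interaction picture with respect to the free baths.

Index the columns of $\mathsf{M}$ by the pairs $(k,j)$. Let $F_i=\sum_{k,j}\mathsf{M}_{i,(k,j)}a_{kj}^\dagger$ for $i\leqslant n$, and let $F_{n+1},\dots,F_{2n}$ be the $n$ annihilation operators. The commutation relations give the familiar identity
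\[
\operatorname{perm}\mathsf{M}=\langle\mathrm{vac}|F_{2n}\cdots F_1|\mathrm{vac}\rangle.
\]
Write $F_i=\sum_kF_{ik}$, where $F_{ik}$ acts on bath $k$.

\emph{Pulses.} Divide $[0,1]$ into $2n$ rounds, each consisting of four windows of length $w=1/(8n)$. On the second window of round $i$, choose a complex step function $v_{ik}$ with $2r$ equal pieces such that
\[
\int v_{ik}(s)\,W_b^{(k)}(s)\dd s=F_{ik}.
\]
This condition prescribes the values of a polynomial of degree at most $2r-1$, whose coefficients are the values of $v_{ik}$, at the $2r$ points $\e^{\pm\ii\omega_jw/(2r)}$. The prescribed values have size at most $r^{\mathcal{O}(1)}$, and the points are at least $r^{-\mathcal{O}(1)}$ apart. By Lagrange's formula, a solution exists and satisfies $|v_{ik}|\leqslant\Gamma/2$ for an integer $\Gamma=r^{\mathcal{O}(r)}$.

\emph{Hamiltonian.} Let $|k,x\rangle$ be the state in which spin $k$ is in level $x\neq0$ and all other spins are in level $0$. On the span of these states, define $A(s)$ in the four windows of round $i$ as follows:
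\begin{enumerate}
\item the shift $|1,1\rangle\to|2,1\rangle\to\dots\to|r,1\rangle$;
\item the operator $\sum_kp_kv_{ik}(s)\,|k,2\rangle\langle k,1|\otimes W_b^{(k)}(s)$, where $p_k=\dfrac{(k-1)!\,(2r-k)!}{(2r)!\,\Gamma}$;
\item the shift $|1,2\rangle\to\dots\to|r,2\rangle\to|r,3\rangle\to\dots\to|1,3\rangle$;
\item the transition $|1,3\rangle\to|1,1\rangle$.
\end{enumerate}
Each transition is realized by a matrix unit on one spin or on two neighboring spins. For $|z|\leqslant1$, the Hamiltonian $zA(s)+\bar zA(s)^\dagger$ belongs to our model, with $N_c=\mathcal{O}(r^3)$, and satisfies \eqref{A}. It preserves the span above and annihilates the state in which all spins are in level $0$. Put
\[
f(z)=\langle1,1;\mathrm{vac}|\,U(1,0)\,|1,1;\mathrm{vac}\rangle.
\]
If spin $1$ starts in $\frac35|0\rangle+\frac45|1\rangle$ and the others in $|0\rangle$, then the expectation of $|0\rangle\langle1|$ on spin $1$ is $\frac{12}{25}f(z)$. Two Hermitian single-spin observables thus determine $f(z)$.

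\emph{One Taylor coefficient.} Let $N=2n(2r+1)$. The coefficient $f_N$ of $z^N\bar z^0$ in $f$ consists of the Dyson terms with $N$ factors $A$ and no factor $A^\dagger$. Every path from $|1,1\rangle$ to its first return has exactly $2r+1$ transitions and ends with a transition of type 4. A contributing path therefore makes $2n$ returns. Each fourth window allows at most one, so the path makes exactly one loop in each round. The loop that passes from level $1$ to level $2$ at spin $k$ in round $i$ contributes
\[
(-\ii)^{2r+1}\frac{w^{k-1}}{(k-1)!}\cdot p_kF_{ik}\cdot\frac{w^{2r-k}}{(2r-k)!}\cdot w=(-\ii)^{2r+1}\frac{w^{2r}}{(2r)!\,\Gamma}F_{ik}.
\]
Summing over $k$ in each round gives
\begin{equation}\label{perm}
f_N=(-\ii)^N\Big(\frac{w^{2r}}{(2r)!\,\Gamma}\Big)^{2n}\operatorname{perm}\mathsf{M}.
\end{equation}
The prefactor is known and has modulus at least $r^{-\mathcal{O}(r^3)}$.

\emph{Extraction.} On states of the span with at most $j$ quanta, $A$ and $A^\dagger$ have norm at most $2\sqrt{j+1}$. The Dyson term of order $j$ in $f$ is therefore at most $(4|z|)^j/\sqrt{j!}$. Put $z=\varrho(x+\ii y)$ with $\varrho=1/(1000r)$ and $x,y\in[0,1]$. The Taylor polynomial of total degree $q\geqslant N$ approximates $f$ to within $(6\varrho)^q$.

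Evaluate $f$ to within $\eta$ on the grid $x,y\in\{0,1/q,\dots,1\}$. Lemma \ref{lem_interp}, applied in both variables, recovers the coefficient $f_{ab}$ of $x^ay^b$ with error at most $121^q((6\varrho)^q+\eta)$. Since
\[
f_N=(2\varrho)^{-N}\sum_{a+b=N}(-\ii)^bf_{ab},
\]
we obtain $f_N$ with error at most $\varrho^{-N}(r^{-q}+121^q\eta)$. Take $q=C_1r^3$ and $\eta=r^{-C_2r^3}$, with $C_1$ and then $C_2$ large. The error is then less than one third of the prefactor in \eqref{perm}, so rounding gives the permanent.

The pulses can be computed to polynomially many bits in polynomial time. By the same Dyson estimate, this rounding changes $f$ by less than $\eta/2$. We have thus made polynomially many calls, on inputs of polynomial length, with $\ell=\mathcal{O}(r^3\log r)$. Since $(\ell/\log\ell)^{2/3}=\mathcal{O}(n)$, the supposed machine computes the permanent in time $\e^{o(n)}$.
\end{proof}

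\subsection{Lower bound on the bond dimension}
The dependence on $\ell$ in Theorem \ref{thm_mpo} is also nearly optimal. The following example, which needs no baths, requires the bond dimension $\exp\Omega(\sqrt{\ell/\log\ell})$.

\begin{proposition}
Consider $2n$ spins, $n\geqslant2$, with $H=\sum_k(\sigma_+^{(k)}\sigma_-^{(k+1)}+\mathrm{h.c.})$. Let the left half start up and the right half down. There are an absolute constant $C$ and a time $t\leqslant1/2$ such that every MPO within $n^{-Cn^2}$ of $\rho_s(t)$ in trace norm has bond dimension at least $4^n$.
\end{proposition}

\begin{proof}
The Jordan--Wigner transformation turns the state into a Slater determinant. Let $X$ be the block of the one-particle propagator that maps the left half to the right half. Its singular values satisfy $s_j\leqslant t\leqslant1/2$ by Duhamel's formula. The $2^n$ Schmidt coefficients at the middle cut are the products containing one factor $s_j$ or $(1-s_j^2)^{1/2}$ for each $j$. All of them are at least $|\det X|=|f(t)|$, where $f(t)$ is the amplitude of the reversed domain wall.

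This reversal can be done in $n^2$ hops, and $H$ has nonnegative integer entries. So the coefficient of $t^{n^2}$ in $f$ has modulus at least $1/(n^2)!$. Apply Lemma \ref{lem_interp} to the Taylor polynomial of $f(x/2)$ of degree $q=30n^2$. Since $\|H\|\leqslant2n$,
\[
\frac{2^{-n^2}}{(n^2)!}\leqslant11^q\Big(\max_{0\leqslant t\leqslant1/2}|f(t)|+\frac{n^{q+1}}{(q+1)!}\Big)\leqslant11^q\max_{0\leqslant t\leqslant1/2}|f(t)|+n^{-q}.
\]
Hence $|f(t)|\geqslant n^{-\mathcal{O}(n^2)}$ for some $t\leqslant1/2$. At that time, $\rho_s(t)$ has $4^n$ operator Schmidt coefficients of size at least $|f(t)|^2$. The claim follows from the Eckart--Young theorem and $\|\cdot\|_2\leqslant\|\cdot\|_1$.
\end{proof}

\section{Conclusion and Discussion}
\label{sec_conclusion}

The untruncated modular expansion is a product of Hilbert--Schmidt operators, and this forces the Schmidt coefficients of an open chain to decay faster than any power. We combined this fact with a weighted basis for the baths, a thresholded Taylor scheme and a local assembly step. The resulting algorithm has a proved trace-norm error and, at fixed time, the cost $K(K/\varepsilon)^{o(1)}$ in place of $K\varepsilon^{-(\bar M+\bar N+2)/2}$.

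These results are asymptotic. The constants are large, and we have neither implemented the algorithm nor analyzed its rounding errors. We therefore make no claim about its speed at the accuracies tested in \cite{WC}. The cost is exponential in $t$, so for a single spin at long times the bounds of \cite{VA,Trow} remain better. Finally, Theorem \ref{thm_hard} uses driving and four levels per site. Whether the exponent $2/3$ can be lowered for the time-independent Ising chain with Ohmic baths remains open.

\end{document}
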